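\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hZ}{\hat Z}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tnh}{th}
\DeclareMathOperator{\RS}{RS}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The replica method for real exponents in the Viana--Bray model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute $\lim_{N\to\infty}(Na)^{-1}\log\e Z_N^a$ in the Viana--Bray diluted spin glass for every real $a\geq1$, at any connectivity, temperature and external field. The limit is the largest value of the replica symmetric functional on the solutions of the cavity equation. This confirms the cavity method for large deviations in this range, including the exponents for which the error term in Guerra's interpolation has no sign. For $a\geq2$ we also prove exponential concentration of the overlap.
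\end{abstract}

\section{Introduction and main results.}

Fix $c>0$ and a real $a\geq1$. The Viana--Bray model \cite{VB} is the spin glass on $\Sigma_N=\{-1,+1\}^N$ with Hamiltonian
\begin{equation}
H_N(\sigma)=\sum_{k\leq M}J_k\sigma_{i_k}\sigma_{j_k}+\sum_{i\leq N}h_i\sigma_i .
\end{equation}
Here $M$ is Poisson with mean $cN/2$, the indices $i_k,j_k$ are uniform on $\{1,\ldots,N\}$, the $J_k$ and $h_i$ are copies of random variables $J$ and $h$, and all of these are independent. The inverse temperature is included in $J$ and $h$. We assume that
\begin{equation}
J\mbox{ is symmetric},\qquad \p(J\neq0)>0,\qquad \e e^{a|J|}+\e e^{a|h|}<\infty .
\end{equation}
Let $Z_N=\sum_\sigma\exp H_N(\sigma)$, and let $R_{1,2}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ be the overlap. Both are unchanged when each site is given a random sign, so we may take $h$ symmetric. A constant field $h_0$ then becomes $\pm h_0$. We study
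$$
\mathcal{P}(a)=\lim_{N\to\infty}\frac1{Na}\log\e Z_N^a ,
$$
which governs the upper large deviations of the free energy.

In the Sherrington--Kirkpatrick model, Talagrand \cite{T} computed this limit for all $a\geq0$ and found it to be replica symmetric for $a\geq1$. Panchenko \cite{P07} added exponential control of the overlap for pure $p$-spin interactions. In diluted models, the case $a=0$ is the M\'ezard--Parisi formula, recently proved in \cite{OAI,P26} after the bounds of \cite{FL,PT}. The derivative at $a=1$ corresponds to a planted model, which is treated in \cite{CKPZ,YP}, and integer moments reduce to a finite dimensional maximization. For real $a$ there is a prediction of the cavity method, due to Rivoire \cite{Ri} and developed for spin glasses by Parisi and Rizzo \cite{PR}. To our knowledge, it has not been proved at all temperatures for any non-integer $a>1$.

To state it, let $\pi$ be a probability measure on $[-1,1]$. Take i.i.d.\ $x_k$ with law $\pi$ and a Poisson variable $d$ with mean $c$, and put
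$$
V_\pm=e^{\pm h}\prod_{k\leq d}(\ch J_k\pm x_k\sh J_k).
$$
The replica symmetric functional is
\begin{equation}
\RS(\pi)=\frac1a\log\e(V_++V_-)^a-\frac c{2a}\Bigl(\e(\ch J+x_1x_2\sh J)^a-1\Bigr),
\end{equation}
and the cavity equation requires that, for all continuous $f$,
\begin{equation}
\int f\,d\pi=\frac1{\e(V_++V_-)^a}\,\e(V_++V_-)^af\Bigl(\frac{V_+-V_-}{V_++V_-}\Bigr).
\label{cav}
\end{equation}
Its solutions form a compact set on which $\RS$ is continuous.

\begin{theorem}\label{Th1}
For every $a\geq1$ the limit $\mathcal{P}(a)$ exists and
\begin{equation}
\mathcal{P}(a)=\max\bigl\{\RS(\pi):\ \pi\mbox{ solves (\ref{cav})}\bigr\}.
\label{formula}
\end{equation}
\end{theorem}

In \cite{T,P07} the lower bound is the easy half, since it follows from Guerra's interpolation. Here the same interpolation produces the error term
$$
\frac c{2a}\sum_{k\geq1}\binom a{2k}\,\e\bigl(\ch^aJ\,\tnh^{2k}J\bigr)
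\Bigl(\frac1N\sum_{i\leq N}\sigma_i^1\cdots\sigma_i^{2k}-\int x^{2k}d\pi\Bigr)^2 ,
$$
averaged over the replicas. Its coefficients have both signs when $a\in(2,3)\cup(4,5)\cup\cdots$. Our proof of the lower bound uses no interpolation and treats all $a\geq1$ at once.

Our second result describes the overlap. Let $\la\cdot\ra$ be the Gibbs average and let $\e'$ be the expectation with density $Z_N^a/\e Z_N^a$. Let $\mathcal{Q}$ be the set of values $\int x^2d\pi$ at the maximizers in (\ref{formula}), together with their negatives if $h=0$ almost surely. Throughout, $L$ is a constant independent of $N$.

\begin{theorem}\label{Th2}
If $a\geq2$ then for every $\delta>0$ there is $L$ such that
\begin{equation}
\e'\bigl\la I\bigl(\mathrm{dist}(R_{1,2},\mathcal{Q})\geq\delta\bigr)\bigr\ra\leq L\exp(-N/L).
\label{expc}
\end{equation}
\end{theorem}

The Hamiltonian is not perturbed in this statement, and the maximizer need not be unique. We do not prove (\ref{expc}) for $1<a<2$.

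Two ideas come from \cite{P07}. The main one is to compare a lower bound for some number of coupled copies with an upper bound for one copy more. H\"older's inequality links the two bounds, and its equality case forces the copies to coincide. We prove Theorem \ref{Th2} in this way, for one and two copies, with the interpolations of \cite{P07} replaced by two estimates on the number of edges. The other is the derivative identity behind Theorem 1 of \cite{P07}. Combined with the scheme of Aizenman, Sims and Starr \cite{ASS}, it gives the upper bound in (\ref{formula}).

The lower bound rests on Lemma \ref{Ltree}, which shows that \emph{every} solution $\pi\neq\delta_0$ of (\ref{cav}) defines a Gibbs measure on a tree along which information decays summably. For $a=1$ this is closely related to the boundary irrelevance theorem of Yu and Polyanskiy \cite{YP}, proved there by a different method. The lemma implies that the cavity fields can be read off from one spin configuration, and this lets us construct enough graphs with a large partition function. It is also the step that is specific to two-body interactions.

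\section{Proof of Theorem \ref{Th1}.}

We first normalize the model. Define symmetric measures on $(-1,1)$ by
$$
\tau(\cdot)=c\,\e\ch^aJ\,I(\tnh J\in\cdot),\qquad
\nu(\cdot)=\e\ch^ah\,I(\tnh h\in\cdot)\big/\e\ch^ah ,
$$
and let $|\tau|$ be the mass of $\tau$. From now on $\p$ is the law of a marked graph on $\{1,\ldots,N\}$. It has a Poisson number $M$ of uniform edges $e=(i,j)$, with mean $N|\tau|/2$, edge marks $t_e$ with law $\tau/|\tau|$ and vertex marks $b_i$ with law $\nu$. Write $\sigma_e=\sigma_i\sigma_j$ and
$$
w(\sigma)=\prod_i\frac{1+b_i\sigma_i}2\prod_e(1+t_e\sigma_e),\qquad \hZ_N=\sum_\sigma w(\sigma).
$$
Absorbing the factors $\ch^aJ_k$ and $\ch^ah_i$ into the law of the disorder gives $\e Z_N^a=e^{Nc_0}\e\hZ_N^a$, where $c_0=a\log2+\log\e\ch^ah+(|\tau|-c)/2$. It does not change $\e'\la\cdot\ra$. Let
$$
\bar p=\limsup_{N\to\infty}N^{-1}\log\e\hZ_N^a .
$$

We carry out the cavity computation for $n$ copies, where $n=1$ or $n=2\leq a$. The second case is needed in Section 3. Let $\theta=a/n\geq1$ and $S=\{-1,+1\}^n$, and let $\Pi$ be a distribution on probability measures $X$ on $S$. A \emph{star} consists of $b\sim\nu$ and a Poisson process $(t_i,X_i)$ with intensity $\tau\times\Pi$. It defines a number $z$ and a probability measure $X_o$ on $S$ by
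\begin{equation}
zX_o(\zeta)=\prod_{l\leq n}\frac{1+b\zeta_l}2\ \prod_i\sum_{\zeta'\in S}X_i(\zeta')\prod_{l\leq n}(1+t_i\zeta_l\zeta_l').
\label{star}
\end{equation}
Let $A(\Pi)=\e z^\theta$. We call $\Pi$ a \emph{fixed point} if $X_o$ has law $\Pi$ under the density $z^\theta/A(\Pi)$. Put $\RR(\Pi)=\log A(\Pi)-\log B(\Pi)$, where
$$
\log B(\Pi)=\frac12\int\Bigl[\Bigl(\sum_{\zeta,\zeta'}X(\zeta)X'(\zeta')\prod_{l\leq n}(1+t\zeta_l\zeta_l')\Bigr)^\theta-1\Bigr]\tau(dt)\Pi(dX)\Pi(dX').
$$
For $n=1$ we identify $X$ with its mean $x$. The fixed points are then the solutions of (\ref{cav}), and $a\RS=c_0+\RR$. So we must show that $N^{-1}\log\e\hZ_N^a$ tends to the maximum of $\RR$ over fixed points.

Let $\vec\sigma_i=(\sigma_i^l)_{l\leq n}$ and let $g_i(\zeta)$ be i.i.d.\ standard Gaussian. For $\eps,s\in[0,1]$ and $u\in[-1,1]$ define
\begin{equation}
Y_N=\sum_{\sigma^1,\ldots,\sigma^n}\prod_{l\leq n}w(\sigma^l)\,
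\exp\Bigl(\sqrt s\sum_{i\leq N}g_i(\vec\sigma_i)-\eps N|R_{1,2}-u|\Bigr),
\end{equation}
where the last term is omitted if $n=1$. Let $Y_N^\circ$ be the same sum with $\tau$ replaced by $\tau^\circ=N\tau/(N+1)$. Denote its Gibbs average by $\la\cdot\ra_\circ$, and let $\p^\circ,\e^\circ$ refer to its disorder tilted by $(Y_N^\circ)^\theta$. Let $\Pi_N$ be the empirical distribution of the $N$ one-site marginals of $\la\cdot\ra_\circ$. Constants $L$ below do not depend on $\eps$ or $s$.

\begin{lemma}\label{Lcav}
Suppose that $\limsup N^{-1}\log\e Y_N^\theta=\bar p$ for $s=0$ and every $\eps>0$. Then there is a sequence of triples $(N,\eps,s)$ with $N\to\infty$, $\eps\to0$ and $s\leq\eps^2$ along which the following hold.
\begin{enumerate}
\item[(a)] $\log\e(Y_N^\circ)^\theta\geq\log\e\hZ_N^a-L\eps^2N$.
\item[(b)] The spins $\vec\sigma_i$ at any fixed number of uniformly chosen sites are asymptotically independent under $\la\cdot\ra_\circ$, in $\p^\circ$-probability.
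\item[(c)] Under $\p^\circ$, $\Pi_N$ converges in law to a random fixed point $\Pi$, and $\RR(\Pi)\geq\bar p$ with positive probability.
\end{enumerate}
\end{lemma}
{\it Proof.}
Let $m$ and $C$ be the mean and covariance matrix under $\la\cdot\ra_\circ$ of the vector $(I(\vec\sigma_i=\zeta))_{i,\zeta}$, whose squared length is $N$. Let $\|C\|$ be the Hilbert--Schmidt norm. Gaussian integration by parts gives
\begin{align}
\partial_s\log\e(Y_N^\circ)^\theta&=\tfrac12\bigl(\theta N+\theta(\theta-1)\e^\circ|m|^2\bigr)\in[0,\theta^2N/2],\label{der1}\\
\partial_s\e^\circ|m|^2&=\e^\circ\|C\|^2+2(\theta-1)\e^\circ m^TCm+\tfrac12\theta(\theta-1)\mathrm{Var}^\circ(|m|^2).\nonumber
\end{align}
All terms in the second line are nonnegative, so $\int_0^1\e^\circ\|C\|^2ds\leq N$. The bounds in (\ref{der1}) also hold for $f_N(s)=\log\e Y_N^\theta$.

We obtain $Y_N$ from $Y_N^\circ$ by adding uniform edges with total intensity $\tau^\circ/2$. We obtain $Y_{N+1}$ by adding a vertex, joined to uniform sites with total intensity $\tau^\circ$. The new vertex has a loop with probability $O(1/N)$, and it changes the penalty by at most $2\eps$. Each edge contributes a factor at most $2^n$, and with probability at least $1/L$ no edge is added. Hence $f_N(s)$ and $f_{N+1}(s)$ are within $L$ of $\log\e(Y_N^\circ)^\theta$.

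Fix $\eps\leq1/2$ and take a large $N_0$ with $f_{N_0}(0)\geq N_0(\bar p-\eps^4)$. Consider the pairs $(N,s)$ with $(1-\eps^2)N_0\leq N<N_0$ and $s\leq\eps^4$. They all satisfy
$$
N(\bar p-L\eps^2)\leq f_N(s)\leq N(\bar p+L\eps^4),
$$
which gives (a). By telescoping, the average of $f_{N+1}(s)-f_N(s)$ over these pairs is at least $\bar p-L\eps^2$. These increments are bounded, and $\e^\circ\|C\|^2\leq N^{3/2}$ for all but a vanishing fraction of the pairs. Letting $\eps\to0$ slowly, we find a sequence of triples with
\begin{equation}
\liminf\,\bigl(f_{N+1}(s)-f_N(s)\bigr)\geq\bar p,\qquad \e^\circ\|C\|=o(N).
\label{incr}
\end{equation}
By compactness we may assume that $\Pi_N$ converges in law to some $\Pi$.

For any function $|\phi|\leq1$ of the spins, the Cauchy--Schwarz inequality gives
$$
\sum_{i,\zeta}\mathrm{Cov}_\circ\bigl(\phi,I(\vec\sigma_i=\zeta)\bigr)^2\leq\|C\|.
$$
This yields (b) by induction on the number of sites. It also shows that the new vertex changes the marginal of a typical old site by $o(1)$. By dominated convergence,
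$$
\frac{\e Y_{N+1}^\theta}{\e(Y_N^\circ)^\theta}\to\e A(\Pi),\qquad
\frac{\e Y_N^\theta}{\e(Y_N^\circ)^\theta}\to\e B(\Pi).
$$
So (\ref{incr}) implies that $\RR(\Pi)\geq\bar p$ with positive probability. Finally, the $N+1$ sites are exchangeable under the tilt by $Y_{N+1}^\theta$. Given the empirical distribution of their marginals, the marginal of the new site is therefore a sample from it. In the limit this says that
$$
\e\,\Psi(\Pi)\,z^\theta\Bigl(\phi(X_o)-\int\phi\,d\Pi\Bigr)=0
$$
for all continuous $\Psi$ and $\phi$. Thus $\Pi$ is almost surely a fixed point.
\qed

For $n=1$ the hypothesis of Lemma \ref{Lcav} is the definition of $\bar p$. Hence some fixed point has $\RR\geq\bar p$. It remains to prove that every fixed point $\pi$ satisfies
\begin{equation}
\liminf_{N\to\infty}N^{-1}\log\e\hZ_N^a\geq\RR(\pi).
\label{lower}
\end{equation}
By (\ref{star}), $\pi$ is symmetric and carried by $(-1,1)$. If $\pi=\delta_0$ then $b=0$ and $\RR(\pi)=0$, and (\ref{lower}) follows from $\e\hZ_N^a\geq(\e\hZ_N)^a=1$. For the rest of this section $n=1$, $\pi\neq\delta_0$ and $A=A(\pi)$.

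We construct a random tree $T$ with root $o$, marks $t,b$ and messages $x$. Start with $x_o\sim\pi$. Given the message of a vertex, draw its mark $b$, its edges $t_i$ and the messages $x_i$ of its children from the star with density $z^a/A$, conditioned to produce that message in (\ref{star}). Let $\T$ be the law of $T$, and let $T_i$ be the subtrees of the children of $o$. Then $(b_o,(t_i,T_i)_i)$ has density $z^a/A$ with respect to the product of $\nu$ and a Poisson process with intensity $\tau\times\T$.

Let $T^i$ be the tree with $T_i$ removed, and let $x^i$ be its recomputed root message. Attaching $T_i$ multiplies $z$ by $1+t_ix^ix_i$. The Mecke formula therefore gives, for $\Psi\geq0$,
\begin{equation}
\e\sum_i\Psi(t_i,T^i,T_i)=\int(1+txx')^a\,\Psi(t,T,T')\,\tau(dt)\T(dT)\T(dT'),
\label{mecke}
\end{equation}
where $x,x'$ are the root messages of $T,T'$. The measure on the right is symmetric in $T$ and $T'$. Define
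$$
\eta(t,x)=\frac{t^2(1-x^2)}{1-t^2x^2}.
$$
For a vertex $k$, at depth $|k|$, let $\eta_k$ be the product of $\eta(t_j,x_j)$ over the vertices $j\neq o$ on the path from $o$ to $k$. Here $t_j$ is the mark of the edge from $j$ to its parent.

\begin{lemma}\label{Ltree}
Almost surely, $\sum_{k\in T}\eta_k<\infty$.
\end{lemma}
{\it Proof.}
Consider the operator
$$
\LL f(x)=\int t^2(1-y^2)(1+txy)^{a-2}f\Bigl(\frac{tx+y}{1+txy}\Bigr)\tau(dt)\pi(dy).
$$
Since $x_o=(t_ix_i+x^i)/(1+t_ix_ix^i)$, (\ref{mecke}) shows that for $f,\Psi\geq0$
\begin{equation}
\e(1-x_o^2)f(x_o)\sum_i\eta(t_i,x_i)\Psi(T_i)=\e(1-x_o^2)\LL f(x_o)\Psi(T).
\label{step}
\end{equation}
By induction,
\begin{equation}
\e(1-x_o^2)\sum_{|k|=j}\eta_k=\int(1-x^2)\,\LL^j1\,d\pi .
\label{level}
\end{equation}
For $|r|<1$ let $f_r(x)=\frac12\bigl((1+rx)^{a-2}+(1-rx)^{a-2}\bigr)$. Then $f_0=1$ and $(1-x^2)f_r(x)\leq2^a$. The symmetry of $\tau$ and $\pi$ gives
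$$
\LL f_r=\int t^2(1-y^2)(1+ry)^{a-2}f_{t(r+y)/(1+ry)}\,\tau(dt)\pi(dy).
$$
Hence $\LL^j1=\int f_r\,\kappa_j(dr)$ for a finite positive measure $\kappa_j$, and (\ref{level}) is at most $2^a|\kappa_j|$. We will find $\delta>0$ such that
\begin{equation}
\int x^2(f_r-\LL f_r)\,d\pi\geq\delta\quad\mbox{for all }r.
\label{gap}
\end{equation}
Integrating this against $\kappa_j$ and summing over $j$ gives $\sum_j|\kappa_j|\leq1/\delta$, which proves the lemma.

In a star write $b=\tnh v_0$ and $t_ix_i=\tnh v_i$, and put
$$
v=\sum_{i\geq0}v_i,\qquad C=\prod_{i\geq0}\ch v_i,\qquad\Gamma=\sum_{i\geq0}\sh^2v_i .
$$
Then $x_o=\tnh v$, $z=\ch v/C$ and $\eta(t_i,x_i)x_i^2/(1-x_i^2)=\sh^2v_i$. Taking $\Psi(T)=x_o^2/(1-x_o^2)$ in (\ref{step}), we get
\begin{equation}
\int x^2(f_r-\LL f_r)\,d\pi\geq\frac1A\,\e\,C^{-a}F_r(v)\,\frac{\sh^2v-\Gamma}{\ch v},
\qquad F_r(v)=\ch^{a-1}v\ f_r(\tnh v).
\label{gap2}
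\end{equation}
The star on the right is not tilted, so the signs of the $v_i$ are independent and uniform given their absolute values. Let $\e_\pm$ be the average over these signs and let $y=\sum_i\sh v_i\ch v_i$. We have
$$
\e_\pm\ch v=C,\qquad\e_\pm y\sh v=C\Gamma,\qquad\e_\pm y^2\ch v=C\Gamma(1+\Gamma),
$$
and therefore
$$
\Delta:=\e_\pm\frac{\sh^2v-\Gamma}{\ch v}=(1+\Gamma)\,\e_\pm\ch v\,\Bigl(\tnh v-\frac y{1+\Gamma}\Bigr)^2\geq0 .
$$
If $\sum_i(1-e^{-2|v_i|})\geq2$, then $y\geq1+\Gamma$ when all signs are positive, so $\Delta>0$. This event has positive probability, because $\pi\neq\delta_0$ and the number of children is unbounded.

The function $F_r$ is even, $F_r(0)=1$, and $F_r$ is nondecreasing on $[0,\infty)$. For $a\leq2$ the last claim holds because $f_r$ is even and convex. For $a\geq2$ and $r=\tnh\rho$, the ratio $F_r(v)/\ch v$ is a multiple of the even convex function $\ch^{a-2}(v+\rho)+\ch^{a-2}(v-\rho)$. If $\sh^2v_*=\Gamma$, it follows that
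$$
\bigl(F_r(v)-F_r(v_*)\bigr)(\sh^2v-\Gamma)\geq0,
\qquad\mbox{so}\qquad
\e_\pm F_r(v)\frac{\sh^2v-\Gamma}{\ch v}\geq F_r(v_*)\Delta\geq\Delta .
$$
By (\ref{gap2}), we can take $\delta=A^{-1}\e C^{-a}\Delta>0$ in (\ref{gap}).
\qed

Given $T$, let $\mu_T$ be the law of spins on $T$ whose marginal up to depth $j$ is proportional to
$$
\prod_e(1+t_e\sigma_e)\prod_{|k|<j}(1+b_k\sigma_k)\prod_{|k|=j}(1+x_k\sigma_k).
$$
These marginals are consistent by (\ref{star}). The measure $\mu_T$ is a Gibbs measure for the marks $t,b$, and it is unchanged if the root is moved to a child $i$, with $T^i$ attached below $i$. It is also a Markov chain, in which the transition to a vertex with edge mark $t$ and message $x$ is
$$
K(\zeta,\zeta')=\frac{(1+t\zeta\zeta')(1+x\zeta')}{2(1+tx\zeta)} .
$$
Sample $\sigma$ from $\mu_T$ and replace $t_e,b_k,x_k$ by $t_e\sigma_e,b_k\sigma_k,x_k\sigma_k$. Call the result $T^+$ and its law $\T^+$. Define
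\begin{align*}
\mathcal{F}&=\e\Bigl(\log z-\frac12\sum_i\log(1+t_ix^ix_i)\Bigr),\\
\mathcal{E}&=\e\Bigl(\log\frac{1+b_o\sigma_o}2+\frac12\sum_i\log(1+t_i\sigma_o\sigma_i)\Bigr).
\end{align*}
All logarithms are integrable, since each is weighted by at least the first power of its argument. In the next lemma, entropy $H$ and mutual information $I$ refer to $\mu_T$ with $T$ fixed. Let $\xi_k$ be i.i.d.\ uniform on $[0,1]$, and let $\Lambda_r=\{k:|k|<r,\ \xi_k\geq\xi_o\}$.

\begin{lemma}\label{Lent}
The root message of $T^+$ is almost surely a measurable function of its marks $t,b$. Moreover,
$$
\mathcal{F}=\mathcal{E}+\lim_{r\to\infty}\e H(\sigma_o\,|\,\sigma_{\Lambda_r^c}).
$$
\end{lemma}
{\it Proof.}
We use the following inequality of Evans and Schulman \cite{ES}. If $W\to V\to V'$ is a Markov chain of binary variables whose second transition is $K$, then
$$
I(W;V')\leq\Bigl(\sqrt{K(+,+)K(-,-)}-\sqrt{K(+,-)K(-,+)}\Bigr)^2I(W;V).
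$$
For our $K$ the coefficient equals $\eta(t,x)$. We claim that, for every set $U$ of vertices,
\begin{equation}
I(\sigma_o;\sigma_k\,|\,\sigma_U)\leq\eta_k .
\label{sdpi}
\end{equation}
Remove the edges of the path $o=k_0,k_1,\ldots,k$, and let $U_j$ be the part of $U$ in the components of $k_0,\ldots,k_j$. Conditioning on $\sigma_{U_j}$ does not change the transition from $k_j$ to $k_{j+1}$. By the Markov property,
$$
I(\sigma_o;\sigma_{k_{j+1}}|\sigma_{U_{j+1}})\leq I(\sigma_o;\sigma_{k_{j+1}}|\sigma_{U_j})\leq\eta(t_{k_{j+1}},x_{k_{j+1}})\,I(\sigma_o;\sigma_{k_j}|\sigma_{U_j}),
$$
and (\ref{sdpi}) follows.

By (\ref{sdpi}), the chain rule and Lemma \ref{Ltree}, the conditional mean of $\sigma_o$ given the spins at depth $j$ tends to $x_o$ in probability. Multiplied by $\sigma_o$, this conditional mean is the root magnetization of $T^+$ with plus boundary condition at depth $j$. This proves the first assertion.

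Write $\sigma_{<k}=(\sigma_j:\xi_j<\xi_k)$. For $V=\{o\}$, $\{i\}$ or $\{o,i\}$, where $i$ is a child of $o$, put $\iota(V,k)=\e_\xi I(\sigma_V;\sigma_k|\sigma_{<k})$. Then
$$
H(\sigma_V)=\sum_{k\in T}\iota(V,k).
$$
To see this, apply the chain rule in a finite ball ordered by $\xi$ and let the radius grow. Dominated convergence applies by (\ref{sdpi}) and Lemma \ref{Ltree}, which by (\ref{mecke}) also holds with the root moved to $i$. Here we use the Markov property, by which $V=\{o,i\}$ can be replaced in each term by its endpoint nearer to $k$. The same property gives
$$
I(\sigma_o;\sigma_i)=\sum_{k\in T_i}\iota(o,k)+\sum_{k\in T^i}\iota(i,k).
$$
After summation over $i$, the two sums have equal expectations by (\ref{mecke}). Therefore
\begin{equation}
\e\Bigl(H(\sigma_o)-\frac12\sum_iI(\sigma_o;\sigma_i)\Bigr)=\e\,\iota(o,o)=\lim_{r\to\infty}\e H(\sigma_o|\sigma_{\Lambda_r^c}).
\label{perc}
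\end{equation}
The last step holds because $0\leq H(\sigma_o|\sigma_{<o})-H(\sigma_o|\sigma_{\Lambda_r^c})\leq\sum_{|k|\geq r}\eta_k$.

Finally, the joint law of the spins of $o$ and its children, and the law of $(\sigma_o,\sigma_i)$, are
$$
\frac{1+b_o\sigma_o}{2z}\prod_i(1+t_i\sigma_o\sigma_i)\frac{1+x_i\sigma_i}2
\quad\mbox{and}\quad
\frac{1+t_i\sigma_o\sigma_i}{1+t_ix^ix_i}\cdot\frac{1+x^i\sigma_o}2\cdot\frac{1+x_i\sigma_i}2 .
$$
Compute the mean entropy of the first, and subtract half the sum over $i$ of the mean entropies of the second. By (\ref{mecke}), the terms containing $1+x_i\sigma_i$ and $1+x^i\sigma_o$ cancel, and we find that the left side of (\ref{perc}) equals $\mathcal{F}-\mathcal{E}$.
\qed

Let $\p^+$ be the law of the marked graph with $\tau,\nu$ replaced by $\tau^+=(1+t)\tau$ and $\nu^+=(1+b)\nu$. Its density with respect to $\p$ is $2^Nw(\one)$, where $\one=(1,\ldots,1)$. By symmetry, $\e w(\sigma)\hZ_N^{a-1}$ does not depend on $\sigma$, so $\e\hZ_N^a=\e^+\hZ_N^{a-1}$. Writing $D$ for relative entropy, Jensen's inequality gives
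\begin{equation}
\log\e\hZ_N^a\geq(a-1)\,\e_Q\log\hZ_N-D(Q\|\p^+)
\label{DV}
\end{equation}
for every law $Q$ of the marked graph. We choose $Q$ by means of a colored configuration model, as in Bordenave and Caputo \cite{BC}.

\begin{lemma}\label{Lplant}
There are laws $Q_N$ such that
\begin{enumerate}
\item[(i)] for each $r$, the marked ball of radius $r$ around a uniform vertex converges in law to the ball around the root of $T^+$;
\item[(ii)] $N^{-1}\e_{Q_N}\log w(\one)\to\mathcal{E}$;
\item[(iii)] $\limsup N^{-1}D(Q_N\|\p^+)\leq(a-1)\mathcal{F}-\RR(\pi)$.
\end{enumerate}
\end{lemma}
{\it Proof.}
By the definition of $\mu_T$, under $\T^+$ the collection $(b_o,(t_i,T_i)_i)$ has density $z^{a-1}/A$ with respect to the product of $\nu^+$ and a Poisson process with intensity $\tau^+\times\T^+$. We call this product the reference law. Accordingly, (\ref{mecke}) holds for $\T^+$ and $\tau^+$ with the weight $\omega=(1+txx')^{a-1}$.

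Fix $k$. Let $\bar t$ and $\bar b$ denote the dyadic cells of length $2^{-k}$ that contain $t$ and $b$. Let $\ell_0(T)$ be constant. Let $\ell_j(T)$ consist of $\bar b_o$ and the multiset of pairs $(\bar t_i,\ell_{j-1}(T_i))$, with multiplicities above $k$ replaced by $k$. Then $\ell_j$ takes finitely many values and determines $\ell_{j-1}$. Give the $i$th edge at the root the \emph{type}
$$
\kappa=(\bar t,\ell,\ell')=(\bar t_i,\ell_k(T^i),\ell_k(T_i)).
$$
Let $\mathbf{s}$ consist of $\bar b_o$ and the number of edges of each type. Let $p$ be its law under $\T^+$ and $p^0$ its law under the reference law. The entries $\ell$ are determined by $\bar b_o$ and the pairs $(\bar t,\ell')$, so $p^0(\mathbf{s})$ is $\nu^+(\bar b_o)$ times a product of Poisson probabilities for the numbers of these pairs. Let $e_\kappa$ be the mean number of edges of type $\kappa$ under $p$, and let $e^0_\kappa=\tau^+(\bar t)\T^+(\ell)\T^+(\ell')$. Then $e_\kappa/e^0_\kappa$ is the conditional mean of $\omega$ given $\kappa$. In particular, $e_\kappa$ is unchanged when $\kappa$ is reversed, that is, when $\ell$ and $\ell'$ are exchanged.

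Draw $\mathbf{s}_1,\ldots,\mathbf{s}_N$ independently from $p$, and attach to vertex $i$ the prescribed number $n_i(\kappa)$ of half-edges of each type. Choose uniformly one of the $\mathcal{M}$ maximal matchings of half-edges with mutually reversed types. Discard the unmatched half-edges, whose expected number is $O(\sqrt N)$. List the resulting $M$ edges in random order with random orientations, and draw all marks from $\tau^+$ and $\nu^+$ conditioned on their cells. This defines a law $Q$.

Let $\bar G$ be the list of edges together with the cells of all marks. Let $\tilde G$ also include the types and the discarded half-edges. Then
$$
\p^+(\bar G)=\frac{e^{-N|\tau|/2}}{(2N)^MM!}\prod_e\tau^+(\bar t_e)\prod_i\nu^+(\bar b_i),
\qquad
Q(\tilde G)\leq\frac{\prod_{i,\kappa}n_i(\kappa)!}{\mathcal{M}\,2^MM!}\prod_ip(\mathbf{s}_i).
$$
Given $\bar G$ and the positions and types of the discarded half-edges, we can recover all the labels $\ell_j$ by induction on $j$. Hence $H(\tilde G|\bar G)=o(N)$ and
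$$
D(Q\|\p^+)=\e_Q\log\frac{Q(\tilde G)}{\p^+(\bar G)}+o(N).
$$
Stirling's formula gives $\e_Q(\log\mathcal{M}-M\log N)\geq\frac N2\sum_\kappa(e_\kappa\log e_\kappa-e_\kappa)-o(N)$. The factorials $n_i(\kappa)!$ are exactly those in $p^0(\mathbf{s}_i)$. Substituting, we obtain
\begin{equation}
\limsup_{N\to\infty}\frac1ND(Q\|\p^+)\leq D(p\|p^0)-\frac12\sum_\kappa\Bigl(e_\kappa\log\frac{e_\kappa}{e^0_\kappa}-e_\kappa+e^0_\kappa\Bigr).
\label{cost}
\end{equation}

Since $p,p^0$ are images of the two laws above, $D(p\|p^0)\leq(a-1)\e\log z-\log A$. As $k\to\infty$, the $\sigma$-algebras generated by the type increase to the one generated by the marks. By Lemma \ref{Lent}, the bounded function $\omega$ is measurable with respect to the latter. By martingale convergence, the sum in (\ref{cost}) tends to
$$
\int(\omega\log\omega-\omega+1)\,d\tau^+d\T^+d\T^+=(a-1)\,\e\sum_i\log(1+t_ix^ix_i)-2\log B(\pi).
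$$
So the upper limit of (\ref{cost}) as $k\to\infty$ is at most $(a-1)\mathcal{F}-\RR(\pi)$.

For fixed $k$, with probability tending to one, the ball of radius $k+1$ around a uniform vertex $i$ is a tree without discarded half-edges. Then $\mathbf{s}_i$ is computed from this ball just as $\mathbf{s}$ is computed from $T^+$. It determines the ball of radius $r\leq k$, with its marks up to $2^{-k}$, unless some multiplicity in $\ell_r$ reaches $k$. For fixed $r$, the probability of this exception vanishes as $k\to\infty$.

As $N\to\infty$, the mean densities of the marks with respect to $\tau^+$ and $\nu^+$ tend to the averages over cells of the corresponding densities under $\T^+$. These are bounded, and $\log(1+t)$ and $\log(1+b)$ are integrable under $\tau^+$ and $\nu^+$. Thus (i), (ii) and (iii) all hold if $k$ grows slowly enough with $N$.
\qed

It remains to show that these graphs have a large partition function. The proof uses the decrease of relative entropy along Glauber dynamics \cite{Ho,Sh} and the chain rule in a random order \cite{AP}.

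\begin{lemma}\label{Lloc}
Properties (i) and (ii) imply that $\liminf N^{-1}\e_{Q_N}\log\hZ_N\geq\mathcal{F}$.
\end{lemma}
{\it Proof.}
Fix $r\geq1$ and $K\geq2$ such that $1-1/K$ is not an atom of $\tau$ or $\nu$. Call a vertex $i$ \emph{good} if its ball of radius $r$ has at most $K$ edges and all marks in it have absolute value at most $1-1/K$. Let $\Lambda(i)$ be the random set of vertices $j$ at distance less than $r$ from $i$ with $\xi_j\geq\xi_i$.

Fix the graph and let $\mu=w/\hZ_N$. Start from the configuration $\one$. At rate one, each good vertex $i$ draws a fresh set $\Lambda(i)$ and resamples the spins in it from $\mu$ given the other spins. Let $P_\Lambda$ be the resampling kernel and $\lambda_s$ the law at time $s$. By convexity of relative entropy,
$$
\frac d{ds}D(\lambda_s\|\mu)\leq\sum_{i\ \mathrm{good}}\e_\xi\bigl(D(\lambda_sP_{\Lambda(i)}\|\mu)-D(\lambda_s\|\mu)\bigr)=-\sum_{i\ \mathrm{good}}\e_\xi D(\lambda_s\|\lambda_sP_{\Lambda(i)}).
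$$
The chain rule in the order given by $\xi$ yields
\begin{align*}
H(\lambda_s)&\geq\sum_{i\ \mathrm{good}}\e_\xi H_{\lambda_s}(\sigma_i|\sigma_{\Lambda(i)^c})\\
&\geq-\sum_{i\ \mathrm{good}}\e_\xi\Bigl(\lambda_s\bigl(\log\mu(\sigma_i|\sigma_{\Lambda(i)^c})\bigr)+D(\lambda_s\|\lambda_sP_{\Lambda(i)})\Bigr).
\end{align*}
Insert these bounds in $\log\hZ_N\geq H(\lambda_s)+\lambda_s(\log w)$ and average over $s\in[0,s_0]$. Since $D(\lambda_0\|\mu)=\log(\hZ_N/w(\one))$, we get
\begin{equation}
\Bigl(1+\frac1{s_0}\Bigr)\log\frac{\hZ_N}{w(\one)}\geq\frac1{s_0}\int_0^{s_0}\lambda_s\Bigl(\log\frac{w(\sigma)}{w(\one)}-\sum_{i\ \mathrm{good}}\e_\xi\log\mu(\sigma_i|\sigma_{\Lambda(i)^c})\Bigr)ds .
\label{dyn}
\end{equation}

Only vertices at distance less than $r$ from a good vertex can move. Share each edge term of $\log(w(\sigma)/w(\one))$ equally among its endpoints of this kind. The integrand in (\ref{dyn}) is then a sum over vertices of bounded local functions. Each spin is updated at rate at most $K^r$, and each update reads at most $K+1$ spins. So, up to an arbitrarily small error, the mean of each summand at times $s\leq s_0$ is determined by a ball of bounded radius. It is an almost everywhere continuous function of that ball. By (i), the expectation of the right side of (\ref{dyn}), divided by $N$, tends to the corresponding average at the root of $T^+$.

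After undoing the sign changes, the dynamics on $T^+$ started from $\one$ becomes the dynamics on $T$ started from $\mu_T$. The good vertices are the same in both. This dynamics is stationary because $\mu_T$ is a Gibbs measure. Hence the first term has mean zero, and the limit equals
$$
\e\,I(o\mbox{ is good})\,H(\sigma_o|\sigma_{\Lambda_r^c}).
$$
Let $s_0$, then $K$, and then $r$ tend to infinity, and use (ii) and Lemma \ref{Lent}.
\qed

Inserting Lemmas \ref{Lplant} and \ref{Lloc} in (\ref{DV}) gives (\ref{lower}), and Theorem \ref{Th1} follows.
\qed

\section{Proof of Theorem \ref{Th2}.}

For $a=2$, the variables $\sigma_i^1\sigma_i^2$ form a Curie--Weiss model under $\e'\la\cdot\ra$. With $\tau_2=\int t^2d\tau$ and $\nu_2=\int b^2d\nu$, its magnetization concentrates exponentially on the maximizers of
$$
q\mapsto\log(\ch\tau_2q+\nu_2\sh\tau_2q)-\tau_2q^2/2 .
$$
The maximizer is unique, up to sign if $\nu_2=0$. The value of this function at $q=\int x^2d\pi$ is $\RR(\pi)$, so (\ref{expc}) follows from Theorem \ref{Th1}.

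Now let $a>2$, $n=2$ and $\theta=a/2$. If (\ref{expc}) fails then, along a subsequence, there are $u_N\to u\notin\mathcal{Q}$ with $\e'\la I(R_{1,2}=u_N)\ra\geq e^{-o(N)}$. For $s=0$, Jensen's inequality gives
$$
\e Y_N^\theta\geq e^{-o(N)}\,\e\hZ_N^a\ \e'\la I(R_{1,2}=u_N)\ra^\theta\geq e^{-o(N)}\,\e\hZ_N^a .
$$
By Theorem \ref{Th1}, the hypothesis of Lemma \ref{Lcav} holds. We work along the sequence given by that lemma and show that $u\in\mathcal{Q}$.

We begin with a lower bound for one copy. Let $P$ be the untilted law of the disorder in $Y_N^\circ$, and let $e$ denote an independent uniform pair of sites. For a probability measure $\lambda$ on $\Sigma_N$ put $\Phi(\lambda)=H(\lambda)+\lambda(\log w)$. We allow $\lambda$ to depend on the disorder and on extra randomness, which $\e^\circ$ also averages. Let
$$
\mathcal{V}(\lambda)=a\,\e^\circ\Phi(\lambda)-D(\p^\circ\|P).
$$

\begin{lemma}\label{Lone}
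For $0\leq\gamma<1$,
$$
\log\e\hZ_N^a\geq\mathcal{V}(\lambda)+\log(1-\gamma)\,\e^\circ M+\frac{\gamma N}2\,\e^\circ\!\int\bigl(1+t\lambda(\sigma_e)\bigr)^a\tau^\circ(dt).
$$
\end{lemma}
{\it Proof.}
By Jensen's inequality, replacing $\tau$ by $\tau^\circ$ does not increase $\e\hZ_N^a$. Split the resulting graph into independent parts $G$ and $G'$ with intensities $(1-\gamma)\tau^\circ$ and $\gamma\tau^\circ$. Fix $G$, let $w$ be its weight, and fix $\lambda$. Let $W=\prod_{e'\in G'}(1+t_{e'}\lambda(\sigma_{e'}))$ and
$$
\chi(\sigma)=\frac{\gamma N}2\,\e_e\int\Bigl((1+t\sigma_e)\bigl(1+t\lambda(\sigma_e)\bigr)^{a-1}-1\Bigr)\tau^\circ(dt).
$$
The Poisson exponential formula and the Gibbs variational principle give
$$
\e_{G'}W^a=e^{\lambda(\chi)},\qquad
\e_{G'}\hZ_NW^{a-1}=\sum_\sigma w(\sigma)e^{\chi(\sigma)}\geq e^{\Phi(\lambda)+\lambda(\chi)} .
$$
By H\"older's inequality, $\log\e_{G'}\hZ_N^a\geq a\Phi(\lambda)+\lambda(\chi)$. Now average over $G$, changing its law to $\p^\circ$ as in (\ref{DV}). The law of $G$ has density $(1-\gamma)^Me^{\gamma N|\tau^\circ|/2}$ with respect to $P$, and the lemma follows.
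\qed

Let $\lambda^1,\lambda^2$ be the laws of $\sigma^1,\sigma^2$ under $\la\cdot\ra_\circ$. Mutual information now refers to $\la\cdot\ra_\circ$. We have
$$
\log Y_N^\circ=\Phi(\lambda^1)+\Phi(\lambda^2)-I(\sigma^1;\sigma^2)-\eps N\la|R_{1,2}-u|\ra_\circ+\Bigl\la\sqrt s\sum_ig_i(\vec\sigma_i)\Bigr\ra_\circ .
$$
By (\ref{der1}), the $\e^\circ$-mean of the last term is at most $\theta sN$. Since $\log\e(Y_N^\circ)^\theta=\theta\e^\circ\log Y_N^\circ-D(\p^\circ\|P)$, Lemma \ref{Lcav}(a) gives
$$
\frac{\mathcal{V}(\lambda^1)+\mathcal{V}(\lambda^2)}2-\theta\,\e^\circ\Bigl(I(\sigma^1;\sigma^2)+\eps N\la|R_{1,2}-u|\ra_\circ\Bigr)\geq\log\e\hZ_N^a-L\eps^2N .
$$
Lemma \ref{Lone} with $\gamma=0$ says that $\mathcal{V}(\lambda^l)\leq\log\e\hZ_N^a$. Therefore
\begin{equation}
\mathcal{V}(\lambda^l)\geq\log\e\hZ_N^a-L\eps^2N,\quad
\e^\circ I(\sigma^1;\sigma^2)\leq L\eps^2N,\quad
\e^\circ\la|R_{1,2}-u|\ra_\circ\leq L\eps .
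\label{three}
\end{equation}

\begin{lemma}\label{Leq}
In $\p^\circ$-probability,
$$
\la\sigma_e^1\ra_\circ-\la\sigma_e^2\ra_\circ\to0
\qquad\mbox{and}\qquad
\la\sigma_e^1\sigma_e^2\ra_\circ-\la\sigma_e^1\ra_\circ^2\to0 .
$$
\end{lemma}
{\it Proof.}
We first decouple the two copies by pinning, as in \cite{Mo,CKPZ}. Let $\mathcal{G}_j$ be generated by $j$ independent uniform pairs $e'$ and the values of $\sigma^1_{e'},\sigma^2_{e'}$. The chain rule gives
$$
I(\sigma^1;\sigma^2|\mathcal{G}_j)\geq\e_eI(\sigma_e^1;\sigma_e^2|\mathcal{G}_j)+I(\sigma^1;\sigma^2|\mathcal{G}_{j+1}).
$$
By (\ref{three}), there is $j\leq\eps N$ with $\e^\circ I(\sigma_e^1;\sigma_e^2|\mathcal{G}_j)\leq L\eps$. Let $\lambda_j^l$ be the conditional law of $\sigma^l$ given $\mathcal{G}_j$, and put $\psi_l=1+t\lambda_j^l(\sigma_e)$. Conditioning lowers the mean entropy by at most $j\log4$, so $\mathcal{V}(\lambda_j^l)\geq\log\e\hZ_N^a-L\eps N$. Lemma \ref{Lone} with $\gamma=\sqrt\eps$ then gives
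\begin{equation}
\e^\circ\!\int\psi_l^a\,d\tau^\circ\leq\frac2N\,\e^\circ M+o(1),\qquad l=1,2 .
\label{lo}
\end{equation}

On the other hand, adding an edge $e$ with mark $t$ multiplies $Y_N^\circ$ by $\la(1+t\sigma_e^1)(1+t\sigma_e^2)\ra_\circ$. By Pinsker's inequality, this factor differs by $o(1)$ in probability from $\e_j\psi_1\psi_2$, where $\e_j$ averages over $\mathcal{G}_j$. The Mecke formula, Jensen's inequality and H\"older's inequality give
\begin{equation}
\frac2N\,\e^\circ M+o(1)=\e^\circ\!\int(\e_j\psi_1\psi_2)^\theta d\tau^\circ
\leq\e^\circ\!\int(\psi_1\psi_2)^\theta d\tau^\circ
\leq\prod_{l\leq2}\Bigl(\e^\circ\!\int\psi_l^a\,d\tau^\circ\Bigr)^{1/2}.
\label{up}
\end{equation}
By (\ref{lo}), both inequalities in (\ref{up}) are asymptotic equalities, and
$$
\e^\circ\!\int(\psi_1^\theta-\psi_2^\theta)^2d\tau^\circ\to0 .
$$
Since $\theta>1$, strict convexity also gives $\psi_1\psi_2-\e_j\psi_1\psi_2\to0$ in measure. Hence $\psi_1$ and $\psi_2$ are both close to $(\e_j\psi_1\psi_2)^{1/2}$, and so are their means $1+t\la\sigma_e^l\ra_\circ$. As $\tau$ is not concentrated at zero, the lemma follows.
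\qed

For a probability measure $X$ on $S$, let $m_1,m_2,\rho$ be the means of $\zeta_1,\zeta_2,\zeta_1\zeta_2$. Let $\Pi$ be the random fixed point of Lemma \ref{Lcav}. By (\ref{three}), $\int\rho\,d\Pi=u$ almost surely. By Lemmas \ref{Lcav}(b) and \ref{Leq}, almost surely any two points $X,X'$ in the support of $\Pi$ satisfy
$$
m_1m_1'=m_2m_2',\qquad\rho\rho'=(m_1m_1')^2 .
$$
So there are signs $\alpha,\beta$, depending only on $\Pi$, such that $m_2=\alpha m_1$ and $\rho=\beta m_1m_2$ on the support. The support of a fixed point is closed under (\ref{star}), and we use this to find the signs.

If $\nu\neq\delta_0$, a star with no children gives $m_1=m_2=b\neq0$ and $\rho=b^2$. Hence $\alpha=\beta=1$. If $\nu=\delta_0$, suppose that $\beta=-1$ and that $m_1\neq0$ at some point of the support. Take a star with two children equal to this point and the same mark $t\neq0$, and put $v=tm_1$. Then $X_o$ is proportional to
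$$
(1+v\zeta_1+\alpha v\zeta_2-\alpha v^2\zeta_1\zeta_2)^2=(1+v^2)^2+2v(1-v^2)(\zeta_1+\alpha\zeta_2).
$$
This measure has $m_1\neq0$ and $\rho=0$, a contradiction. So we may take $\beta=1$ in this case too.

Thus $\Pi$ is carried by product measures with means $(x,\alpha x)$, where $\alpha=1$ unless $h=0$ almost surely. For such measures (\ref{star}) factors into two copies of the case $n=1$, with equal normalizing constants. Hence the law $\pi$ of $x$ solves (\ref{cav}), and
$$
\RR(\pi)=\RR(\Pi),\qquad u=\alpha\int x^2d\pi .
$$
With positive probability $\RR(\Pi)\geq\bar p$, and then $\pi$ is a maximizer by Theorem \ref{Th1}. Therefore $u\in\mathcal{Q}$, which proves Theorem \ref{Th2}.
\qed

\end{document}
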